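\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title[A spectral proof of the shades of hyperbolicity]{Shades of hyperbolicity for Hamiltonians:\\ a spectral proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bessa, Rocha and Torres: a regular energy hypersurface of a $C^2$ Hamiltonian is Anosov if it is robustly topologically stable, stably shadowable or stably expansive, or if it has the stable weak specification property. The linearized flow along a closed orbit is governed by a self-adjoint operator, whose spectrum can be translated by perturbing the Hamiltonian. So either a resonant closed orbit can be created, or there is a uniform spectral gap, which gives hyperbolicity. A single explicit model near a resonant orbit then rules out all four properties.
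\end{abstract}

\maketitle

{\footnotesize\noindent\textbf{Keywords:} \emph{Hamiltonian flow, Anosov flow, spectral gap, shadowing, specification.}

\noindent\textbf{Mathematics Subject Classification:} 37D20, 37C20, 37C50, 70H05.}

\section{Introduction and a walk through the proof}

Uniform hyperbolicity is a condition on the derivative of a flow, but its best known consequences are topological. An Anosov flow is topologically stable and expansive, its approximate orbits are shadowed by true ones and, if it is mixing, it has the specification property. One can hope for a converse when such a property survives every small perturbation. For diffeomorphisms, results of this kind go back to Ma\~n\'e \cite{M1} for expansiveness and to Sakai \cite{Sa} for shadowing. Specification was studied in \cite{SSY,ASS}, and in \cite{BLW} for volume-preserving systems.

Bessa, Rocha and Torres \cite{BRT2} named these four properties \emph{shades of hyperbolicity}, and showed that a Hamiltonian system which has one of them stably is Anosov (\textit{Theorem~\ref{A}} below). Their proof, the only one we know, has two halves. One shows that the system is a \emph{star system}, meaning that its closed orbits are robustly hyperbolic. It uses a Franks-type lemma, pasting lemmas, a suspension theorem and the Kupka--Smale theorem. The other half, that star systems are Anosov, is the main result of \cite{BRT1}, which builds on work of Newhouse \cite{N} and on the four-dimensional case \cite{BFR}. It uses a symplectic version of the dichotomy of Bonatti, Gourmelon and Vivier \cite{BGV}, dominated splittings and the ergodic closing lemma. We prove both halves without any of these tools.

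The passage from closed orbits to \emph{uniform} hyperbolicity (\textit{Theorem~\ref{B}}) rests on one observation. Along a closed orbit, the linearized equation reads $Lu=0$ with $L$ self-adjoint. Adding to the Hamiltonian $\lambda/2$ times the squared distance to the orbit turns it into $Lu=\lambda u$, and the cost of this perturbation does not depend on the period. So, if no perturbation produces a multiplier of modulus one, then $L$ has a spectral gap $(-\delta,\delta)$ on $L^2(\R)$. Self-adjointness converts the gap into the estimate $\|Lz\|\geq\delta\|z\|$, with the same $\delta$ for all closed orbits. This estimate passes to limits, and it implies hyperbolicity.

The link between spectral gaps and hyperbolicity is classical: see Johnson \cite{J} and, for twist maps, Aubry, MacKay and Baesens \cite{AMB}. The motion of the multipliers with $\lambda$ belongs to Krein's theory \cite{YS}. Our last step, Lemma~\ref{criterion}, is a variant of the criterion of Sacker and Sell \cite{SS} and Ma\~n\'e \cite{M2} on bounded solutions, whose symplectic form is in \cite{CI}. What we add is the use of these ideas to get the uniformity in the star theorem.

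To defeat the four \emph{shades} (\textit{Theorem~\ref{C}}) we make the flow linear near a non-hyperbolic closed orbit, as is done in \cite{BRT2} and in earlier work. Here this amounts to discarding a Taylor remainder. Three of the properties then fail by inspection. For specification we look for two closed orbits with no connection between them, as in \cite{SSY,ASS,BRT2}, but we get them from Sard's theorem and conclude by a change of time.

The only deep result of dynamics that we quote is the closing lemma of Pugh and Robinson. The known proof needs it too, in its stronger ergodic form. The other quoted results are textbook theorems of Rellich, Darboux--Weinstein and Sard. The theorems of \cite{BRT2} on partial hyperbolicity are not considered here.

\section{Hamiltonian systems}

\subsection{The setting}
Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n\geq4$. A function $H\in C^2(M,\R)$ defines a vector field $X_H$ by $\omega(X_H,\cdot)=dH$, with flow $X_H^t$. A \emph{Hamiltonian system} is a triple $(H,e,\E_{H,e})$, where $\E_{H,e}$ is a connected component of $H^{-1}(e)$ free of critical points.

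If $(\tilde H,\tilde e)$ is close to $(H,e)$ in $C^2(M,\R)\times\R$, then $\tilde H^{-1}(\tilde e)$ has exactly one component near $\E_{H,e}$, called its \emph{continuation}. A property holds \emph{stably}, or \emph{robustly}, if it holds on the continuation for all $(\tilde H,\tilde e)$ close enough to $(H,e)$. Adding a constant to a Hamiltonian does not change its flow. We therefore take all energies equal to $0$, and write $\E_H$ for the hypersurface and $\E_{\tilde H}$ for its continuation.

No notion below depends on the Riemannian metric. We use $g=\omega(\cdot,J\cdot)$, where $J$ is a smooth almost complex structure compatible with $\omega$. Then $\omega(u,v)=g(Ju,v)$ and $X_H=-J\nabla H$. We put $\|f\|_{C^2}=\max_{j\leq 2}\sup|\nabla^jf|$. \emph{Smooth} means $C^\infty$.

\subsection{The linearized flow and hyperbolicity}\label{lin}
For $x\in\E_H$, let $\N_x$ be the orthogonal complement of $X_H(x)$ in $T_x\E_H$. It is $J$-invariant, of dimension $2n-2$. The \emph{transversal linear Poincar\'e flow} $\Phi_H^t\colon\N_x\to\N_{X_H^t(x)}$ is $DX_H^t$ followed by the projection along $X_H$. It preserves $\omega$.

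\begin{definition}
The system is \textbf{Anosov} if there are an invariant splitting $\N=\N^s\oplus\N^u$ over $\E_H$ and $\ell>0$ such that $\|\Phi_H^{\ell}|_{\N^s}\|\leq\frac12$ and $\|\Phi_H^{-\ell}|_{\N^u}\|\leq\frac12$.
\end{definition}

Let $\gamma$ be a closed orbit of minimal period $T$. Its \emph{multipliers} are the eigenvalues of $\Phi_H^T$ on $\N_{\gamma(0)}$. We extend $\omega$ bilinearly to complex vectors.

\begin{definition}
A closed orbit is \textbf{resonant} if $1$ is not a multiplier, and some multiplier is a root of unity and has an eigenvector $v$ with $\omega(v,\bar v)\neq0$.
\end{definition}

Since the unitary group is connected, $\N$ has a $T$-periodic unitary frame of class $C^1$ along $\gamma$. In this frame $J$ is a constant matrix and $\Phi_H^t$ is a $C^1$ path of symplectic matrices. Hence the curves $u(t)=\Phi_H^tv$ are the solutions of
\begin{equation}\label{L}
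Lu=0,\qquad L=J\frac{d}{dt}-S(t),
\end{equation}
where $S(t)$ is real, symmetric, continuous and $T$-periodic. We write $L_0$ for $L$ acting in $L^2(\R/T\Z,\C^{2n-2})$, with domain the Sobolev space $W^{1,2}$. It is a bounded symmetric perturbation of $J\,d/dt$. So it is self-adjoint with compact resolvent, and its spectrum is discrete.

\section{The four shades: topological stability, shadowing, expansiveness and specification}

The definitions are those of \cite{BRT2}. A \emph{reparametrization} is an increasing homeomorphism of $\R$ fixing $0$.

\subsection{Topological stability}
The system is \emph{topologically stable} if, for every $\epsilon>0$ and every $\tilde H$ sufficiently $C^1$-close to $H$, there is a continuous surjection $h\colon\E_{\tilde H}\to\E_H$ with $d(h(x),x)<\epsilon$ and $h(X_{\tilde H}^t(x))=X_H^{\tau_x(t)}(h(x))$. Here the $\tau_x$ are reparametrizations depending continuously on $x$.

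\subsection{Shadowing}
A \emph{$(\delta,T_0)$-pseudo-orbit} is a sequence $(x_i,t_i)_{i\in\Z}$ with $x_i\in\E_H$, $t_i\geq T_0$ and $d(X_H^{t_i}(x_i),x_{i+1})<\delta$. Running through the arcs $X_H^{[0,t_i)}(x_i)$ in order, from $x_0$ at time $0$, gives a curve $x_0\star t$. The system is \emph{shadowable} if for every $\epsilon>0$ there are $\delta,T_0>0$ such that every $(\delta,T_0)$-pseudo-orbit satisfies
\[
d(X_H^{\sigma(t)}(z),x_0\star t)<\epsilon\qquad(t\in\R)
\]
for some $z\in\E_H$ and some reparametrization $\sigma$ with $|\sigma(t)/t-1|<\epsilon$ for $t\neq0$.

\subsection{Expansiveness}
The system is \emph{expansive} if for every $\epsilon>0$ there is $\delta>0$ with the following property. If $x,y\in\E_H$, if $\sigma\colon\R\to\R$ is continuous with $\sigma(0)=0$, and if $d(X_H^t(x),X_H^{\sigma(t)}(y))\leq\delta$ for all $t$, then $y\in X_H^{[-\epsilon,\epsilon]}(x)$.

\subsection{Specification}
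The system has the \emph{weak specification property} if for every $\epsilon>0$ there is $K>0$ such that, given $p_1,p_2\in\E_H$ and intervals $[a_1,b_1]$, $[a_2,b_2]$ with $a_2\geq b_1+K$, some $z\in\E_H$ satisfies
\[
d(X_H^t(z),X_H^t(p_i))<\epsilon\qquad(t\in[a_i,b_i],\ i=1,2).
\]
Note that no reparametrization is allowed here.

\section{Statement of the results}

Our aim is the following result, which is \cite[Theorem 1]{BRT2}.

\begin{maintheorem}\label{A}
A Hamiltonian system $(H,e,\E_{H,e})$ of class $C^2$ is Anosov under any one of these hypotheses:
\begin{enumerate}
\item it is robustly topologically stable;
\item it is stably shadowable;
\item it is stably expansive;
\item it has the stable weak specification property.
\end{enumerate}
\end{maintheorem}

It follows at once from the next two theorems, which together show that each of the four properties fails arbitrarily near any system that is not Anosov.

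\begin{maintheorem}\label{B}
If $\E_H$ is not Anosov, then $H$ is a $C^2$-limit of smooth Hamiltonians $G$ that have a resonant closed orbit in $\E_G$.
\end{maintheorem}

\begin{maintheorem}\label{C}
Let $H$ be smooth, with a resonant closed orbit in $\E_H$. For each of the four shades, $H$ is a $C^2$-limit of smooth Hamiltonians $G$ such that $\E_G$ does not have that shade.
\end{maintheorem}

A resonant orbit is not hyperbolic, so Theorem~\ref{B} also recovers the main theorem of \cite{BRT1}.

\begin{maincorollary}
Hamiltonian star systems are Anosov.
\end{maincorollary}

\section{Perturbation lemmas}

We first state the results that we quote, apart from Sard's theorem. The first one applies to every regular point because, by Poincar\'e recurrence, all points of $M$ are non-wandering.

\begin{theorem}[Closing lemma, \cite{PR}]\label{PR}
If $H\in C^2(M,\R)$ and $dH(x)\neq0$, then there are Hamiltonians $H_k\to H$ in $C^2(M,\R)$ with periodic points $x_k\to x$.
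\end{theorem}

\begin{theorem}[Rellich, {\cite[Ch.~VII, \S3]{K}}]\label{Rel}
Let $A$ be self-adjoint with compact resolvent, and let $B$ be bounded and self-adjoint. Every eigenvalue of $A+\alpha_0B$ extends, for real $\alpha$ near $\alpha_0$, to an analytic eigenvalue $\lambda(\alpha)$ of $A+\alpha B$ with analytic unit eigenvectors $y_\alpha$. Moreover, $\lambda'(\alpha)=\langle By_\alpha,y_\alpha\rangle$.
\end{theorem}

\begin{theorem}[Darboux--Weinstein, {\cite[\S4]{W}}]\label{DW}
Let $\phi$ be a smooth diffeomorphism between open subsets of symplectic manifolds, whose derivative is symplectic at each point of a compact submanifold $\gamma$. Then some smooth symplectomorphism, defined near $\gamma$, has the same $1$-jet as $\phi$ along $\gamma$.
\end{theorem}

Our perturbations along closed orbits all come from one cut-off.

\begin{lemma}[Cut-off]\label{cut}
There is an absolute constant $C_0$ with the following property. Let $\gamma\subset M$ be an embedded circle of class $C^2$. Let $\varphi$ be a $C^2$ function near $\gamma$ such that $\varphi=0$, $d\varphi=0$ and $|\nabla^2\varphi|<\eta$ on $\gamma$. Then some $f\in C^2(M,\R)$ equals $\varphi$ near $\gamma$ and satisfies $\|f\|_{C^2}\leq C_0\eta$. If $\gamma$ and $\varphi$ are smooth, so is $f$.
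\end{lemma}

\begin{proof}
Put $\rho=\frac12d(\cdot,\gamma)^2$. The normal exponential map of $\gamma$ is a $C^1$ diffeomorphism near the zero section, and $\nabla\rho(\exp v)=\frac{d}{ds}|_{s=1}\exp(sv)$ for small normal vectors $v$. So $\rho$ is $C^2$ near $\gamma$, and smooth there if $\gamma$ is. On $\gamma$, its Hessian is the orthogonal projection onto $\dot\gamma^\perp$.

Fix a smooth function $\beta$ equal to $1$ near $0$ and to $0$ on $[\frac14,\infty)$, and let $f=\beta(\rho/r^2)\varphi$. For small $r$, on the $r$-neighbourhood of $\gamma$ we have $|\nabla\rho|\leq r$ and $|\nabla^2\rho|\leq2$. Hence, for $j=0,1,2$,
\[
|\nabla^j(\beta(\rho/r^2))|\leq Cr^{-j}\qquad\text{and}\qquad|\nabla^j\varphi|\leq\eta\,r^{2-j},
\]
where $C$ depends only on $\beta$. The Leibniz rule gives the bound.
\end{proof}

\begin{lemma}[Translating the spectrum]\label{shift}
For every closed orbit $\gamma$ of a $C^2$ Hamiltonian $H$ there is a function $f_\gamma$, smooth if $H$ is, with $\|f_\gamma\|_{C^2}\leq2C_0$ and the following property. For all $\lambda\in\R$, the curve $\gamma$ is an orbit of $H+\lambda f_\gamma$ with the same energy, and equation \eqref{L} for this Hamiltonian is $Lu=\lambda u$.
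\end{lemma}

\begin{proof}
Apply Lemma~\ref{cut} to $\varphi=\rho$ with $\eta=2$. Since $f_\gamma$ and $df_\gamma$ vanish on $\gamma$, the orbit, its energy and the bundle $\N$ along it are unchanged. The derivative of the vector field in a direction $u\in\N$ changes by $-\lambda J\nabla_u\nabla\rho=-\lambda Ju$. So $\dot u=-JSu$ becomes $\dot u=-J(S+\lambda)u$.
\end{proof}

In particular, $1$ is a multiplier of $\gamma$ for $H+\lambda f_\gamma$ exactly when $\lambda$ lies in the discrete set $\operatorname{spec}L_0$.

\begin{remark}\label{smooth}
For $x\in\E_H$, the Hamiltonians $H_k$ of Theorem~\ref{PR} can be taken smooth, with $x_k\in\E_{H_k}$. Indeed, Lemma~\ref{shift} with a small $\lambda\notin\operatorname{spec}L_0$ ensures that $1$ is not a multiplier of the orbit of $x_k$. By the implicit function theorem, applied to the return map in the energy level, such an orbit persists under $C^2$-small perturbations. So we may replace $H_k$ by a smooth approximation, moving $x_k$ slightly, and then subtract the constant $H_k(x_k)\to0$.
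\end{remark}

The last lemma of this section gives the local model. In it, $(W,\omega_W)$ is the standard symplectic space of dimension $2n-4$.

\begin{lemma}[Linear model]\label{model}
Let $H$ be smooth and let $\gamma\subset\E_H$ be a resonant orbit of period $T$. There are coordinates $(\theta,I,w,\zeta)\in\R/T\Z\times\R\times\C\times W$ near $\gamma=\{I=0,w=0,\zeta=0\}$, with $w=w_1+iw_2$ and
\[
\omega=d\theta\wedge dI+dw_1\wedge dw_2+\omega_W,
\]
and there are smooth Hamiltonians $G$, arbitrarily $C^2$-close to $H$, with the following property. Near $\gamma$, the hypersurface $\E_G$ is the graph $I=-\frac\alpha2|w|^2-Q_\theta(\zeta)$, and the flow on it is
\begin{equation}\label{flow}
\dot\theta=1,\qquad\dot w=-i\alpha w,\qquad\dot\zeta=X_{Q_\theta}(\zeta).
\end{equation}
Here $\alpha T\in2\pi\Q$, and $Q_\theta$ is a quadratic form depending smoothly on $\theta$.
\end{lemma}

\begin{proof}
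Since $1$ is not a multiplier, $\R X_H$ has a $DX_H^T$-invariant complement in $T_{\gamma(0)}\E_H$. Its images under the flow form a smooth symplectic bundle $\N'$ over $\gamma$, on which $DX_H^t$ is symplectically conjugate to $\Phi_H^t$. Let $v\in\N'_{\gamma(0)}\otimes\C$ be the eigenvector given by the resonance, with multiplier $e^{i\alpha T}$. Write
\[
DX_H^tv=e^{i\alpha t}\bigl(E_1(t)+iE_2(t)\bigr).
\]
The real fields $E_1,E_2$ are $T$-periodic, and $\omega(E_1,E_2)=\frac i2\omega(v,\bar v)$ is a non-zero constant. We make it $1$ by rescaling $v$ and, if necessary, replacing $(v,\alpha)$ by $(\bar v,-\alpha)$.

Symplectic vector bundles over a circle are trivial, so $E_1,E_2$ extend to a periodic symplectic frame of $\N'$. The symplectic complement of $\N'$ in $TM|_\gamma$ contains $X_H$, so it has a frame $X_H,Y$ with $\omega(X_H,Y)=1$. Use these fields to define tubular coordinates, and correct them by Theorem~\ref{DW}. We get symplectic coordinates in which $\gamma(t)=(t,0,0,0)$ and, along $\gamma$,
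\[
\partial_\theta=X_H,\qquad\partial_{w_j}=E_j,\qquad\N'=\{d\theta=dI=0\}.
\]

On $\gamma$ we have $dH=\omega(\partial_\theta,\cdot)=dI$. Hence $H=I+H_2+O_3$, where $H_2$ is a quadratic form in $(I,w,\zeta)$ depending on $\theta$, and $O_3$ vanishes to third order on $\gamma$. The form $H_2$ determines the linearized flow. Because $\N'$ is invariant, $H_2$ has no terms in $Iw$ or $I\zeta$. Because the $w$-plane is invariant and evolves by $w\mapsto e^{-i\alpha t}w$, it has no terms in $w\zeta$, and its part in $w$ is $\frac\alpha2|w|^2$. Thus $H_2=\frac\alpha2|w|^2+Q_\theta(\zeta)+c(\theta)I^2$, and so
\[
H=P+c(\theta)P^2+O_3,\qquad\text{where }P=I+\tfrac\alpha2|w|^2+Q_\theta(\zeta).
\]
By Lemma~\ref{cut}, with $\eta$ as small as we like, there is a smooth $G$ close to $H$ that equals $P+cP^2$ near $\gamma$. There $\E_G=\{P=0\}$, and $X_G=X_P$ on this set.
\end{proof}

\section{Hyperbolicity \emph{versus} resonant orbits (proof of Theorem~\ref{B})}

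The proof revolves around the following inequality for a curve $u(t)=\Phi_H^tv$:
\begin{equation}\label{gap}
\delta^2\int_\R\chi^2|u|^2\,dt\leq\int_\R\dot\chi^2|u|^2\,dt
\quad\text{for all Lipschitz $\chi$ with compact support.}
\end{equation}
We show that it holds on closed orbits that cannot be made resonant, and then that it implies hyperbolicity.

\begin{lemma}[Spectral gap]\label{spectral}
Let $\gamma$ be a closed orbit of $H$ and let $\delta>0$. Suppose that $\gamma$ is not resonant for any $H+\lambda f_\gamma$ with $|\lambda|<\delta$. Then \eqref{gap} holds for all $v\in\N|_\gamma$.
\end{lemma}

\begin{proof}
For real $\alpha$, the operator $L_\alpha=L_0+i\alpha J$ is self-adjoint, and $L(e^{i\alpha t}y)=e^{i\alpha t}L_\alpha y$. We claim that no $L_\alpha$ has an eigenvalue in $(-\delta,\delta)$.

Otherwise Theorem~\ref{Rel} gives, on an open interval of values of $\alpha$, analytic eigenvalues $\lambda(\alpha)\in(-\delta,\delta)$ with unit eigenfunctions $y_\alpha$. The function $e^{i\alpha t}y_\alpha$ solves $Lu=\lambda(\alpha)u$. By Lemma~\ref{shift}, $e^{i\alpha T}$ is then a multiplier of $\gamma$ for $H+\lambda(\alpha)f_\gamma$, with eigenvector $v_\alpha=y_\alpha(0)$. As $\omega$ is constant on pairs of solutions,
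\[
\lambda'(\alpha)=\langle iJy_\alpha,y_\alpha\rangle=i\int_0^T\omega(y_\alpha,\bar y_\alpha)\,dt=iT\,\omega(v_\alpha,\bar v_\alpha).
\]
The analytic function $\lambda$ is not constant, since a matrix has finitely many eigenvalues. Hence $\lambda'(\alpha)\neq0$ and $\lambda(\alpha)\notin\operatorname{spec}L_0$ for all $\alpha$ outside a discrete set. If we choose such an $\alpha$ with $\alpha T\in2\pi\Q$, then $\gamma$ is resonant for $H+\lambda(\alpha)f_\gamma$. This contradiction proves the claim.

By self-adjointness, $\|L_\alpha y\|\geq\delta\|y\|$ for all $\alpha$ and $y$. Now take an integer $m$ so large that $z=\chi u$ is supported in an open interval of length $mT$, and view $z$ as a function on $\R/mT\Z$. Grouping its Fourier modes gives
\[
z=\sum_{j=0}^{m-1}e^{i\alpha_jt}y_j,\qquad Lz=\sum_{j=0}^{m-1}e^{i\alpha_jt}L_{\alpha_j}y_j,\qquad\alpha_j=\frac{2\pi j}{mT},
\]
with $T$-periodic functions $y_j$. Both sums are orthogonal, so $\|Lz\|\geq\delta\|z\|$. Since $Lz=\dot\chi Ju$, this is \eqref{gap}.
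\end{proof}

\begin{lemma}\label{criterion}
If \eqref{gap} holds with the same $\delta>0$ for all $v\in\N$ over $\E_H$, then $\E_H$ is Anosov.
\end{lemma}

\begin{proof}
Let $C$ bound $\|\Phi_H^s\|$ on $\E_H$ for $|s|\leq1$. Given $v$, put $F(t)=\int_{-t}^t|u|^2$. Take $\chi$ equal to $1$ on $[-t,t]$, to $0$ outside $[-t-1,t+1]$, and affine in between. Then \eqref{gap} gives
\[
\delta^2F(t)\leq C^2\bigl(|u(t)|^2+|u(-t)|^2\bigr)=C^2F'(t).
\]
Also $F(1)\geq2C^{-2}|v|^2$. With $b=\delta^2/C^2$, we get $F'(t)\geq2bC^{-2}e^{b(t-1)}|v|^2$ for $t\geq1$. So there is $\ell$, independent of $v$, with $|u(\ell)|^2+|u(-\ell)|^2\geq8|v|^2$.

Applying this at each point of the orbit, we see that the numbers $a_j=|u(j\ell)|$ satisfy $2a_j\leq\max\{a_{j-1},a_{j+1}\}$. If a positive term is at least doubled by one of its neighbours, the doubling must therefore continue in that direction. Hence
\begin{equation}\label{max}
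a_j\leq\max\{2^{-(j-i)}a_i,\;2^{-(k-j)}a_k\}\qquad(i\leq j\leq k).
\end{equation}

Let $\N^s_x$ and $\N^u_x$ consist of the vectors $v\in\N_x$ for which $u$ is bounded for $t\geq0$ and for $t\leq0$, respectively. These subspaces are invariant. Letting $k\to\infty$ or $i\to-\infty$ in \eqref{max}, we get $a_1\leq a_0/2$ on $\N^s_x$ and $a_{-1}\leq a_0/2$ on $\N^u_x$. Doing both gives $\N^s_x\cap\N^u_x=\{0\}$.

It remains to count dimensions. The singular values of the symplectic map $\Phi_H^{k\ell}$ come in reciprocal pairs, so $a_k\leq a_0$ on some subspace $V_k\subset\N_x$ of dimension $n-1$. By \eqref{max}, $a_j\leq a_0$ on $V_k$ for $0\leq j\leq k$. Any limit of the $V_k$ in the Grassmannian is thus contained in $\N^s_x$. So $\dim\N^s_x\geq n-1$, and in the same way $\dim\N^u_x\geq n-1$. Therefore $\N_x=\N^s_x\oplus\N^u_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that, for some small $\delta>0$, no smooth $G$ with $\|G-H\|_{C^2}<4C_0\delta$ has a resonant orbit in $\E_G$. Let $x\in\E_H$ and $v\in\N_x$. Take smooth $H_k\to H$ and periodic points $x_k\to x$ as in Remark~\ref{smooth}, and vectors $v_k\to v$ in the fibres $\N_{x_k}$ defined by $H_k$.

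Once $\|H_k-H\|_{C^2}<2C_0\delta$, Lemma~\ref{spectral} applies to the orbit of $x_k$, so $u_k(t)=\Phi_{H_k}^tv_k$ satisfies \eqref{gap}. Since $X_{H_k}\to X_H$ in the $C^1$ topology, $|u_k(t)|\to|\Phi_H^tv|$ uniformly on compact intervals. Hence \eqref{gap} holds for $v$. By Lemma~\ref{criterion}, $\E_H$ is Anosov.
\end{proof}

\section{Resonant orbits \emph{versus} stable shades (proof of Theorem~\ref{C})}

Let $G$ be given by Lemma~\ref{model}. Choose $r>0$ so that \eqref{flow} holds near the closure of $U=\{|w|<r,\ |\zeta|<r\}\subset\E_G$, where we use $(\theta,w,\zeta)$ as coordinates. Choose an integer $m\geq1$ with $m\alpha T\in2\pi\Z$. For $q\in\C$ with $|q|<r$, the curve
\[
\gamma_q(t)=(t,\,qe^{-i\alpha t},\,0)
\]
is a closed orbit of $G$. We show that $G$ itself lacks three of the shades, and that small time changes of $G$ lack the fourth.

\subsection{Expansiveness}
For $q\neq0$ the orbits $\gamma_q$ and $\gamma_0$ are distinct, and $\sup_td(\gamma_q(t),\gamma_0(t))\to0$ as $q\to0$. So $\E_G$ is not expansive.

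\subsection{Topological stability and shadowing}
Fix $0<a<r$, and consider the torus $\mathbb T=\{|w|=a,\ \zeta=0\}\subset U$. Let $R$ be a smooth function on $M$ equal to $\frac12(|w|^2-a^2)$ near $\mathbb T$. On $\mathbb T$ it vanishes, and its vector field is the rotation $\dot w=-iw$. Hence, for small $\eta>0$,
\[
c_\eta(t)=(t,\,ae^{-i(\alpha+\eta)t},\,0)\in\mathbb T
\]
is an orbit of $G+\eta R$ in $\E_{G+\eta R}$.

The function $\kappa=w^me^{im\alpha\theta}$ is well defined on $U$ and constant along the orbits of \eqref{flow}. On the other hand, $\kappa(c_\eta(t))=a^me^{-im\eta t}$ takes both values $\pm a^m$. Choose $\epsilon>0$ so that, for each $p\in\mathbb T$, the points of $\E_G$ within $2\epsilon$ of $p$ lie in $U$ and satisfy $|\kappa-\kappa(p)|<a^m$. Then, whatever $\eta>0$ is,
\begin{equation}\label{notrace}
\text{no reparametrized orbit in $\E_G$ stays within $2\epsilon$ of $c_\eta(t)$ for all $t$.}
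\end{equation}
Indeed, such an orbit would lie in $U$, and its constant value of $\kappa$ would be at distance less than $a^m$ from both $a^m$ and $-a^m$.

If $\E_G$ were topologically stable, then for small $\eta$ the semiconjugacy $h$ would give a reparametrized orbit $h(c_\eta(t))$ contradicting \eqref{notrace}.

For shadowing, let $\delta,T_0>0$ be arbitrary, and put $x_i=c_\eta(iT_0)$ and $t_i=T_0$. For $0\leq s\leq T_0$, the points $X_G^s(x_i)$ and $c_\eta(iT_0+s)$ differ by a rotation of $w$ through the angle $\eta s$. So, for small $\eta$, we have a $(\delta,T_0)$-pseudo-orbit with $d(x_0\star t,c_\eta(t))<\epsilon$ for all $t$. By \eqref{notrace} it is not $\epsilon$-shadowed.

\subsection{Specification}
We first find $q$ such that no orbit runs from $\gamma_0$ to $\gamma_q$. We use a version, free of transversality assumptions, of the familiar fact that the symplectic reduction of an isotropic submanifold is isotropic.

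\begin{lemma}\label{sard}
Let $E\subset W$ be an isotropic subspace and let $N$ be a second countable manifold. Let $(w,\zeta)\colon N\to\C\times W$ be a smooth map that pulls $dw_1\wedge dw_2+\omega_W$ back to zero. Then $w(\zeta^{-1}(E))$ has measure zero in $\C$.
\end{lemma}

\begin{proof}
We use induction on $\dim N$. In dimension zero, $N$ is countable. In general, write $E=\bigcap_j\ker l_j$ with finitely many linear forms $l_j$. The sets $N_j=\{l_j\circ\zeta=0,\ d(l_j\circ\zeta)\neq0\}$ are hypersurfaces of $N$, so each $w(N_j\cap\zeta^{-1}(E))$ has measure zero by induction.

At a point of $\zeta^{-1}(E)$ that lies in no $N_j$, the derivative of $\zeta$ takes values in $E$. There $\zeta^*\omega_W=0$, and so $dw_1\wedge dw_2=0$. Such a point is critical for $w$. By Sard's theorem, the critical values of the smooth map $w$ have measure zero.
\end{proof}

\begin{lemma}\label{noconn}
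For almost every $q$ with $|q|<r$, no orbit in $\E_G$ tends to $\gamma_0$ in the past and to $\gamma_q$ in the future.
\end{lemma}

\begin{proof}
On the section $\Sigma=U\cap\{\theta=0\}$, the form $\omega$ restricts to $dw_1\wedge dw_2+\omega_W$. Orbits that stay in $U$ return to $\Sigma$ by the map $(w,\zeta)\mapsto(e^{-i\alpha T}w,A\zeta)$, where $A$ is linear and symplectic. Let $E^s$ and $E^u$ be the spaces of vectors $\zeta$ with $A^j\zeta\to0$ as $j\to+\infty$ and as $j\to-\infty$, respectively. They are isotropic, because $A$ preserves $\omega_W$.

The return map is periodic in $w$. So an orbit that tends to $\gamma_q$ in the future meets $\Sigma$ at a point with $w=q$ and $\zeta\in E^s$. Likewise, an orbit that tends to $\gamma_0$ in the past meets the isotropic disc $D=\Sigma\cap\{w=0,\ \zeta\in E^u\}$.

Since the flow is transverse to $\Sigma$ in $\E_G$, the set
\[
N=\{(p,t)\in D\times\R: X_G^t(p)\in\Sigma\}
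\]
is a manifold. The map $N\to\Sigma$, $(p,t)\mapsto X_G^t(p)$, pulls $\omega$ back to zero, because $D$ is isotropic, the flow preserves $\omega$, and $X_G$ is in the kernel of $\omega|_{T\E_G}$. Lemma~\ref{sard}, applied to this map with $E=E^s$, finishes the proof.
\end{proof}

Fix such a $q\neq0$. Let $\psi\geq0$ be a smooth function on $M$ that vanishes exactly on $\gamma_0\cup\gamma_q$, and put
\[
G_s=(1+s\psi)G,\qquad s>0.
\]
Then $G_s\to G$ in $C^2$ as $s\to0$, the hypersurface $\E_{G_s}$ equals $\E_G$, and $X_{G_s}=(1+s\psi)X_G$ on it. So $G_s$ and $G$ have the same oriented orbits in $\E_G$, and $\gamma_0(t)$, $\gamma_q(t)$ are solutions for both.

Suppose that $\E_{G_s}$ has the weak specification property. Take $\epsilon>0$ so that the closed $\epsilon$-neighbourhoods of $\gamma_0$ and $\gamma_q$ in $\E_G$ are disjoint and lie in $U$. Take it also so small that, within these neighbourhoods, points at distance at most $\epsilon$ have $\theta$-coordinates at most $T/4$ apart. Let $K$ correspond to $\epsilon$.

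Apply the property to $\gamma_0$ on $[-j,0]$ and $\gamma_q$ on $[K,K+j]$, and let $j\to\infty$. By compactness we obtain an orbit $z(t)$ of $G_s$ in $\E_G$ with
\[
d(z(t),\gamma_0(t))\leq\epsilon\quad(t\leq0),\qquad d(z(t),\gamma_q(t))\leq\epsilon\quad(t\geq K).
\]
For $t\geq K$, the angle $\theta(z(t))-t$ stays in $[-T/4,T/4]$ modulo $T$, so a continuous lift of it to $\R$ is bounded. By \eqref{flow}, its derivative is $s\psi(z(t))\geq0$. Hence
\[
\int_K^\infty\psi(z(t))\,dt<\infty.
\]
The integrand is Lipschitz, so it tends to $0$. Thus $z(t)$ tends to $\gamma_q$ in the future. The same argument for $t\leq0$ shows that $z(t)$ tends to $\gamma_0$ in the past, which contradicts the choice of $q$.

So no $G_s$ has the weak specification property. This completes the proof of Theorem~\ref{C}, and with it that of Theorem~\ref{A}.\qed

\begin{remark}
For $G$ itself, an orbit that follows $\gamma_0$ closely for all time need not tend to $\gamma_0$, as the nearby closed orbits show. The points that follow a non-hyperbolic closed orbit therefore need not lie in its strong stable manifold. The treatment of specification in \S6 of the arXiv version of \cite{BRT2} takes that inclusion for granted. Here the time change supplies the convergence.
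\end{remark}

\begin{thebibliography}{99}

\bibitem{ASS} A. Arbieto, L. Senos and T. Sodero, \emph{The specification property for flows from the robust and generic viewpoint}, J. Differential Equations 253 (2012), 1893--1909.

\bibitem{AMB} S. Aubry, R. S. MacKay and C. Baesens, \emph{Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel--Kontorova models}, Phys. D 56 (1992), 123--134.

\bibitem{BFR} M. Bessa, C. Ferreira and J. Rocha, \emph{On the stability of the set of hyperbolic closed orbits of a Hamiltonian}, arXiv:0909.3801.

\bibitem{BLW} M. Bessa, M. Lee and X. Wen, \emph{Shadowing, expansiveness and specification for $C^1$-conservative systems}, arXiv:1305.3473.

\bibitem{BRT1} M. Bessa, J. Rocha and M. J. Torres, \emph{Hyperbolicity and stability for Hamiltonian flows}, J. Differential Equations 254 (2013), 309--322.

\bibitem{BRT2} M. Bessa, J. Rocha and M. J. Torres, \emph{Shades of hyperbolicity for Hamiltonians}, Nonlinearity 26 (2013); arXiv:1212.4874.

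\bibitem{BGV} C. Bonatti, N. Gourmelon and T. Vivier, \emph{Perturbations of the derivative along periodic orbits}, Ergodic Theory Dynam. Systems 26 (2006), 1307--1337.

\bibitem{CI} G. Contreras and R. Iturriaga, \emph{Convex Hamiltonians without conjugate points}, Ergodic Theory Dynam. Systems 19 (1999), 901--952.

\bibitem{J} R. Johnson, \emph{Exponential dichotomy, rotation number, and linear differential operators with bounded coefficients}, J. Differential Equations 61 (1986), 54--78.

\bibitem{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{M1} R. Ma\~n\'e, \emph{Expansive diffeomorphisms}, Lecture Notes in Math. 468, Springer, 1975, 162--174.

\bibitem{M2} R. Ma\~n\'e, \emph{Quasi-Anosov diffeomorphisms and hyperbolic manifolds}, Trans. Amer. Math. Soc. 229 (1977), 351--370.

\bibitem{N} S. Newhouse, \emph{Quasi-elliptic periodic points in conservative dynamical systems}, Amer. J. Math. 99 (1977), 1061--1087.

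\bibitem{PR} C. Pugh and C. Robinson, \emph{The $C^1$ closing lemma, including Hamiltonians}, Ergodic Theory Dynam. Systems 3 (1983), 261--313.

\bibitem{SS} R. Sacker and G. Sell, \emph{Existence of dichotomies and invariant splittings for linear differential systems I}, J. Differential Equations 15 (1974), 429--458.

\bibitem{Sa} K. Sakai, \emph{Pseudo-orbit tracing property and strong transversality of diffeomorphisms on closed manifolds}, Osaka J. Math. 31 (1994), 373--386.

\bibitem{SSY} K. Sakai, N. Sumi and K. Yamamoto, \emph{Diffeomorphisms satisfying the specification property}, Proc. Amer. Math. Soc. 138 (2010), 315--321.

\bibitem{W} A. Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. 6 (1971), 329--346.

\bibitem{YS} V. A. Yakubovich and V. M. Starzhinskii, \emph{Linear Differential Equations with Periodic Coefficients}, Wiley, 1975.

\end{thebibliography}

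\end{document}
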